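\documentclass[reqno]{amsart}
\usepackage{amssymb,xcolor}
\usepackage[centertableaux]{ytableau}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\hG}{\mathfrak{H}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\iso}{\cong}
\newcommand{\bbb}{\mathsf{b}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\hk}[2]{\begin{array}{@{}l@{}}#1\\[-4pt]#2\end{array}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\hvt}{HVT}
\DeclareMathOperator{\arm}{arm}
\DeclareMathOperator{\leg}{leg}
\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
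\numberwithin{equation}{section}

\begin{document}
\title[The crystal of hook-valued tableaux]{A short proof of the decomposition of the crystal of hook-valued tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Hawkes and Scrimshaw that their $U_q(\mathfrak{sl}_n)$-crystal on hook-valued tableaux is a direct sum of highest weight crystals, and hence that canonical Grothendieck functions are Schur positive.
We adjust the reading word so that a crystal operator changes one letter and moves none.
Bumping a leg entry into the next row then either fixes this word or acts on it as a row insertion in two letters.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Symmetric Grothendieck functions represent Schubert classes in the K-theory of Grassmannians. They come from the polynomials of Lascoux and Sch\"utzenberger~\cite{LS82} by the stable limit of Fomin and Kirillov~\cite{FK94}. Buch~\cite{Buch02} described them by set-valued tableaux, and Lam and Pylyavskyy~\cite{LP07} described their images under the involution $\omega$ by multiset-valued tableaux. Both families are specializations of the canonical Grothendieck functions $\hG_{\lambda}$ of Yeliussizov~\cite{Yel17}, which are the generating functions of hook-valued tableaux.

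Hawkes and Scrimshaw~\cite{HS20} defined crystal operators on hook-valued tableaux, extending those of Monical, Pechenik, and Scrimshaw~\cite{MPS21} on set-valued tableaux. Their main theorem states that every connected component is a highest weight crystal, so that $\hG_{\lambda}$ is Schur positive. The difficulty is that the reading word used to define the operators does not commute with them.

We know of two proofs. The original one verifies the Stembridge axioms~\cite{Stembridge03}, and one of these axioms alone requires a finite check over nine local configurations. The second follows from the work of Pan, Pappe, Poh, and Schilling~\cite{PPPS22}. They extend Buch's uncrowding algorithm so that it removes the arms of a hook-valued tableau, and they prove by a long case analysis that it commutes with the crystal operators. This reduces the theorem to the set-valued case of~\cite{MPS21}.

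In this paper, we give a shorter proof. We label each hook entry by its box, each leg entry by its row, and each arm entry by its column. For each $i$, we also read the leg entries equal to $i+1$ somewhat earlier than usual. The three rules defining a crystal operator then become one: change the value of the letter selected by the signature rule and keep all labels. Bumping a leg entry into the next row relabels just two entries, and it either fixes the adjusted word or performs one row insertion in the letters $i, i+1$. So bumping commutes with the crystal operators, and repeating it leads to the crystal of words. The decomposition of the crystal of words is the only outside result that we use.

The bumping map is not new. It is the leg variant of uncrowding from~\cite{PPPS22}, in the form given by Jang, Kim, Pan, Pappe, and Schilling~\cite[Def.~3.3]{JKPPS26}, and the idea of comparing crystals through it is due to~\cite{PPPS22}. Our contribution is the adjusted word and the resulting proof of commutation. Reading extra entries early goes back to the word of Bandlow and Morse~\cite{BM12} for set-valued tableaux. Our labels match the weights of Hwang, Jang, Kim, Song, and Song~\cite{HJKSS}, and we treat tableaux without legs as in~\cite[Sec.~3.1]{HS20}. The separate results of~\cite{HS20} on valued-set tableaux are not considered here.

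This paper is organized as follows.
Section~\ref{sec:background} recalls the definitions.
Section~\ref{sec:crystal} introduces the adjusted reading word and shows that the operators form a crystal.
Section~\ref{sec:uncrowding} shows that bumping is a crystal morphism and deduces the theorem.

\section{Background}
\label{sec:background}

Tableaux are drawn in English convention, and $(r,c)$ is the box in row $r$ and column $c$. Fix $n$ and let $I = \{1, \dotsc, n-1\}$. The \defn{weight} $\wt$ of a word or tableau with letters in $\{1, \dotsc, n\}$ is the vector of multiplicities of its letters.

\subsection{Words and crystals}

Let $i \in I$. Given a word, ignore all letters other than $i$ and $i+1$, and repeatedly cancel an $i+1$ with an $i$ that immediately follows it. What remains is the \defn{reduced form} $i^a (i+1)^b$. The operator $f_i$ \defn{selects} the rightmost uncanceled $i$ and changes it to $i+1$. The operator $e_i$ selects the leftmost uncanceled $i+1$ and changes it to $i$. If there is nothing to select, the result is $0$. Each operator undoes the other at the same position. An element of a crystal is \defn{highest weight} if every $e_i$ sends it to $0$.

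\begin{thm}[{\cite{KN94}; see also~\cite{BS17}}]
\label{thm:words}
Each connected component of the crystal of words in $\{1, \dotsc, n\}$ has exactly one highest weight element. Its weight is a partition $\mu$, and the component is isomorphic to the highest weight $U_q(\fsl_n)$-crystal $B(\mu)$, whose character is the Schur polynomial $s_{\mu}(x_1, \dotsc, x_n)$.
\end{thm}

When a single $i$ is under discussion, we subtract $i-1$ from all letters and write $e, f$ for $e_i, f_i$. The two relevant letters are then $1$ and $2$, and letters less than $1$ may occur. The terms ``preceded by'' and ``followed by'' refer to immediate neighbors in the subword of $1$'s and $2$'s. Two facts are immediate from the cancellation rule.
\begin{itemize}
\item[(W1)] A selected letter is not preceded by $2$ and not followed by $1$. The letter selected by $f$ is not followed by $211$.
\item[(W2)] Replacing a factor $v$ by a word $v'$ with the same reduced form preserves the reduced form of the whole word. An operator either selects the same letter outside the factor in both words, or it selects the letters that it would select in $v$ and in $v'$ alone.
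\end{itemize}

\subsection{Canonical Grothendieck functions}

A \defn{hook tableau} consists of a \defn{hook entry} $h$, an \defn{arm}, which is a weakly increasing sequence of entries $\geq h$, and a \defn{leg}, which is a strictly increasing sequence of entries $> h$. The arm and the leg may be empty. The hook entry and the leg together form the \defn{extended leg}.

A \defn{hook-valued tableau} of shape $\lambda$ has a hook tableau in each box of $\lambda$. Every entry of a box must be at most every entry of the box to its right and less than every entry of the box below it. Let $\hvt^n(\lambda)$ be the set of those with entries in $\{1, \dotsc, n\}$. The ones with no leg entries are the \defn{multiset-valued tableaux}. We write $h(r,c)$ for the hook entry of $(r,c)$, with $h(r,c) = \infty$ outside the shape.

Let $\arm(T)$ and $\leg(T)$ be the numbers of arm and leg entries of $T$. The \defn{canonical Grothendieck function}~\cite{Yel17} is the limit as $n \to \infty$ of
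\[
\hG_{\lambda}(x_1, \dotsc, x_n; \alpha, \beta) = \sum_{T \in \hvt^n(\lambda)} \alpha^{\arm(T)} \beta^{\leg(T)} \xx^{\wt(T)}.
\]

\subsection{The operators of Hawkes and Scrimshaw}

\begin{dfn}[{Reading word~\cite[Def.~4.1]{HS20}}]
The word $\rd(T)$ lists the columns of $T$ from left to right. Each column contributes its extended legs in decreasing order, followed by its arms in weakly increasing order.
\end{dfn}

\begin{dfn}[{Crystal operators~\cite[Def.~4.3]{HS20}}]
\label{defn:operators}
If $f_i$ (resp.~$e_i$) selects nothing in $\rd(T)$, then it sends $T$ to $0$. Otherwise, let $\bbb$ be the box of the selected entry, let $\bbb^{\uparrow}, \bbb^{\downarrow}, \bbb^{\leftarrow}, \bbb^{\rightarrow}$ be its neighbors, and use the first rule that applies. For $f_i$, the rules are:
\begin{itemize}
\item[(M)] if $\bbb^{\downarrow}$ contains $i+1$, delete an $i$ from the arm of $\bbb$ and insert $i+1$ in the arm of $\bbb^{\downarrow}$;
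\item[(S)] if the extended leg of $\bbb^{\rightarrow}$ contains $i$, delete this $i$ and insert $i+1$ in the leg of $\bbb$;
\item[(N)] change the selected entry to $i+1$.
\end{itemize}
For $e_i$, the rules are:
\begin{itemize}
\item[(M)] if $\bbb^{\uparrow}$ contains $i$, delete an $i+1$ from the arm of $\bbb$ and insert $i$ in the arm of $\bbb^{\uparrow}$;
\item[(S)] if the leg of $\bbb^{\leftarrow}$ contains $i+1$, delete this $i+1$ and insert $i$ in the extended leg of $\bbb$;
\item[(N)] change the selected entry to $i$.
\end{itemize}
After rule (S), the smallest entry of each extended leg is its hook entry.
\end{dfn}

That these rules produce hook-valued tableaux is part of Proposition~\ref{prop:one_letter}.

\section{Crystal structure from an adjusted reading word}
\label{sec:crystal}

Give each entry of $T$ a \defn{label}: its box if it is a hook entry, its row if it is a leg entry, and its column if it is an arm entry. The labeled entries determine $T$. Indeed, a leg entry $x$ lies in the last box of its row with hook entry $< x$, and an arm entry $x$ lies in the last box of its column with hook entry $\leq x$. The \defn{type} of $T$ is its multiset of labels. It records the shape, the number of leg entries in each row, and the number of arm entries in each column.

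Fix $i \in I$ and normalize it to $1$. Let $\rho_r$ be the number of hook entries $\leq 2$ in row $r$. The leg entries of a row are distinct, so each row has at most one leg entry $2$.

\begin{dfn}[Adjusted reading word]
Take the subword of $1$'s and $2$'s of $\rd(T)$. For each row $r$ with a leg entry $2$, move that entry to the front of the part of the word that comes from column $\rho_{r+1}+1$. Denote the result by $w(T)$, or by $w_i(T)$ if $i$ needs to be specified.
\end{dfn}

\begin{ex}
\label{ex:running}
Let
\[
\ytableausetup{boxsize=2.2em}
T = \ytableaushort{1{11}{\hk{13}{2}},{23}4}\,,
\qquad \text{so that} \qquad
f_1 T = \ytableaushort{1{\hk{11}{2}}{23},{23}4}
\]
by rule (S). With bars between columns, we have
\[
\rd(T) = 213|411|213, \qquad w_1(T) = 21|211|1, \qquad w_1(f_1 T) = 21|211|2.
\]
In $\rd(T)$, the operator $f_1$ selects the arm entry of $(1,2)$. In $w_1(T)$, it selects the hook entry of $(1,3)$, which is the only labeled entry that changes.
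\end{ex}

\begin{lemma}
\label{lemma:compare}
Suppose $(r,c)$ has a leg entry $2$, and let $d = \rho_{r+1}+1$. Then $d \leq c \leq \rho_r$. The letters passed by this $2$ are the $1$'s in the boxes $(r,d), \dotsc, (r,c-1)$, say $p$ of them. If $p > 0$, then $h(r,c) = 1$ and the move replaces a factor $1^p 21$ by $2 1^{p+1}$.

The words $\rd(T)$ and $w(T)$ have the same reduced form, and an operator selects the same entry in both, with one exception. If $f$ selects the last of these $p > 0$ passed letters in $\rd(T)$, then it selects the hook entry of $(r,c)$ in $w(T)$.
\end{lemma}

\begin{proof}
The inequalities follow from $h(r,c) < 2 < h(r+1,c)$. In columns $d, \dotsc, c$, the entries below row $r$ are $> 2$, and those above row $r$ are $< h(r,c) \leq 1$. The entries to the left of $(r,c)$ are at most $h(r,c)$. This proves the first paragraph. The inequalities also show that the intervals $[d,c]$ for different rows are disjoint. Since $1^p21$ and $21^{p+1}$ both reduce to $1^p$, the second paragraph follows from~(W2).
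\end{proof}

\begin{prop}
\label{prop:one_letter}
Let $T \in \hvt^n(\lambda)$ and $g \in \{e, f\}$. If $g\,w(T) = 0$, then $gT = 0$. Otherwise $gT \in \hvt^n(\lambda)$, and $gT$ is obtained from $T$ by changing the value of the entry that $g$ selects in $w(T)$ and keeping all labels. Every entry keeps its position in the adjusted word, so $w(gT) = g\,w(T)$.
\end{prop}

\begin{proof}
The first claim follows from Lemma~\ref{lemma:compare}. Let $x$ be the entry selected in $\rd(T)$, lying in the box $\bbb = (r,c)$. We apply~(W1) to $x$ throughout.

Let $g = f$. In rule (M), the hook entry of $\bbb^{\downarrow}$ is $2$, and it cancels the first $1$ read from $\bbb$. So $x$ is a later $1$, hence an arm entry. It becomes an arm entry $2$ of a box that already contains a $2$, so the result is hook-valued. In the other two rules, all entries below $\bbb$ are $> 2$.

In rule (S), we have $h(r,c+1) = 1$, so column $c$ contains no $2$. Thus $x$ is the last letter of column $c$ and is followed by a $2$, which can only be a leg entry of $\bbb^{\rightarrow}$. As $x$ is not followed by $211$, the box $\bbb^{\rightarrow}$ has no arm entry $1$. So the result is hook-valued: the hook entry of $\bbb^{\rightarrow}$ has become $2$, and the leg entry $2$ has stayed in row $r$. This is the exception in Lemma~\ref{lemma:compare}, and conversely that exception always falls under rule (S).

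In rule (N), all entries of $\bbb^{\rightarrow}$ are $\geq 2$, so the conditions between boxes are preserved. Moreover, $x$ is the last $1$ read from $\bbb$, and if $x$ is in the extended leg, then $\bbb$ has no leg entry $2$. So $\bbb$ remains a hook tableau.

Now let $g = e$. In rule (M), the hook entry of $\bbb$ is a $2$ followed by a $1$, so $x$ is an arm entry. It becomes an arm entry $1$ of a box that already contains a $1$, so the result is hook-valued. In the other two rules, all entries above $\bbb$ are $< 1$. If in addition $h(r,c) = 2$, then column $c$ contains no $1$, and so $x$ is this hook entry.

Suppose (M) does not apply and $\bbb^{\leftarrow}$ contains a $2$. Then $x$ is the hook entry of $\bbb$, so the last letter of column $c-1$ is a $1$. This $1$ lies in $\bbb^{\leftarrow}$, as the entries above $\bbb^{\leftarrow}$ are $< 1$. Hence the only $2$ in $\bbb^{\leftarrow}$ is a leg entry. Rule (S) applies and the result is hook-valued: $x$ has become $1$, and the leg entry $2$ has stayed in row $r$.

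In the remaining case, rule (N) applies, and it preserves the conditions between boxes. If $x$ is a leg entry, then the extended leg contains no $1$. If $x$ is an arm entry, then it is the first $2$ of the arm, and $h(r,c) \leq 1$. So $\bbb$ remains a hook tableau.

It remains to check positions. Changing a hook entry between $1$ and $2$ alters neither the numbers $\rho_s$ nor the box of any leg entry $1$. A changed arm entry is the last $1$ or the first $2$ among the arm entries of its column. A changed leg entry lies in a box with hook entry $< 1$, so it has $p = 0$ in Lemma~\ref{lemma:compare} when it equals $2$. In each case no letter moves.
\end{proof}

\begin{cor}
\label{cor:crystal}
The operators of Definition~\ref{defn:operators} make $\hvt^n(\lambda)$ a crystal, and they preserve the type. If $T$ has no leg entries, then $\rd$ is an isomorphism from the connected component of $T$ onto a connected component of the crystal of words.
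\end{cor}

\begin{proof}
By Proposition~\ref{prop:one_letter}, the $i$-string through $T$ is a copy of the $i$-string through $w_i(T)$, with the same labels throughout. In particular, $e_i T' = T$ if and only if $T' = f_i T$. When there are no legs, $w_i(T)$ is a subword of $\rd(T)$. The changed entry is a hook entry, or the last $i$ or first $i+1$ among the arm entries of its column, so it keeps its position in $\rd(T)$. Thus $\rd$ commutes with all the operators. It is injective on the component because the type determines the label at each position.
\end{proof}

\section{Uncrowding the legs}
\label{sec:uncrowding}

\subsection{Bumping}

\begin{dfn}[Bumping~\cite{PPPS22,JKPPS26}]
\label{defn:bump}
Suppose $T$ has a leg entry. Let $r$ be the bottommost row that has one, and let $\ell$ be the largest leg entry of row $r$, lying in $(r,c)$. Row $r+1$ has no legs, so its entries form a weakly increasing word. Let $k$ be the first of them with $k > \ell$. If there is none, append to row $r+1$ a box with hook entry $k = \infty$. Let $(r+1,c')$ be the box of $k$, and note that $c' \leq c$ because $h(r+1,c) > \ell$.

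To form $U(T)$, move $\ell$ to the place of $k$, and put $k$ in the leg of $(r+1,c')$, discarding it if $k = \infty$. If $c' = c$, also move the arm entries $\geq \ell$ of $(r,c)$ down to the arm of $(r+1,c)$.
\end{dfn}

In terms of labels, \emph{$\ell$ takes the label of $k$, the entry $k$ is labeled by row $r+1$ (or discarded), and nothing else changes}.

\begin{ex}
For $T$ from Example~\ref{ex:running}, we have
\[
\ytableausetup{boxsize=2.2em}
U(T) = \ytableaushort{1{11}{13},{\hk{22}{3}}4}\,,
\qquad\qquad
U^2(T) = \ytableaushort{1{11}{13},{22}4,3}\,.
\]
Here $w_1(U(T)) = 212111 = w_1(T)$, whereas $w_2(T) = \underline{232}3$ becomes $w_2(U(T)) = \underline{322}3$.
\end{ex}

\begin{lemma}
\label{lemma:injective}
The filling $U(T)$ is a hook-valued tableau, and $U$ is injective on the tableaux of any one type.
\end{lemma}

\begin{proof}
Let $\bbb' = (r+1,c')$. The entries before $k$ in row $r+1$ are $\leq \ell$, and those after it are $\geq k$. If $c' = c$, then $k$ was the hook entry of $\bbb'$, and the arm entries that move down lie in $[\ell, k)$. So $\bbb'$ holds a hook tableau. Its maximum has not grown, unless it is a new box, which has no neighbor below or to the right. Its minimum is unchanged or equal to $\ell$. The entries left in the box above it are $< \ell$, since they are $\leq h(r,c)$ if $c' < c$, and since $\ell$ was the largest leg entry if $c' = c$. Hence $U(T)$ is hook-valued.

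The type of $T$ determines $r$ and the shape of $T$, so to recover $T$ it suffices to locate $k$ and $\ell$ in $U(T)$. If the shape has grown, then $k = \infty$ and $\ell$ is the hook entry of the new box. Otherwise $k$ is the only leg entry of row $r+1$, which locates $\bbb'$. Let $y$ be the last hook or arm entry of $\bbb'$ that is less than $k$. If $c' < c$, then $y$ is $\ell$, and $y > h(r,c) \geq h(r,c'+1)$. If $c' = c$, then $\ell$ is the hook entry of $\bbb'$, and $y \leq h(r,c'+1)$ because $y$ came from $(r,c)$. Comparing $y$ with $h(r,c'+1)$ therefore locates $\ell$.
\end{proof}

We again fix $i \in I$ and normalize it to $1$.

\begin{lemma}
\label{lemma:bump_word}
If $(\ell, k) \neq (1,2)$, then every entry $1$ or $2$ has the same position in $w(T)$ and in $w(U(T))$.

If $\ell = 1$, let $d = \rho_{r+2}+1$, and let $F$ be the factor of $w(T)$ from the start of column $d$ through $\ell$. Then $F = 1^p 2^q \ell$, where $1^p$ consists of the $1$'s of row $r+1$ in columns $\geq d$, and $q > 0$ exactly when $k = 2$. When $q > 0$, the word $w(U(T))$ is obtained by the replacement
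\begin{equation}
\label{eq:insertion}
F = 1^p \, k \, 2^{q-1} \, \ell \quad \longmapsto \quad F' = k \, 1^p \, \ell \, 2^{q-1}.
\end{equation}
\end{lemma}

\begin{proof}
If $\ell > 2$, then neither $\ell$ nor $k$ is in the word and no $\rho_s$ changes. So let $\ell \leq 2$. Then every leg entry $2$ of $T$ other than $\ell$ lies above row $r$, and it is read in a column after column $\rho_r \geq c$. Bumping changes no $\rho_s$ with $s \neq r+1$. Hence only $\ell$ and $k$ can move relative to the other letters.

Suppose $\ell < 1$ and $k \in \{1,2\}$. Then $k$ becomes a leg entry of a box with hook entry $< 1$, so the adjustment carries it past no letter. If $k$ was the hook entry, it has not moved. If it was an arm entry, then $c' < c$. In that case it has passed only earlier entries of its own box and entries above that box, all of which are $\leq \ell$.

Suppose $\ell = 2$, and let $j = \rho_{r+1}+1$. In $w(T)$, the entry $\ell$ stands at the front of column $j$. Now $k$ is the hook entry of $(r+1,j)$ or an arm entry of $(r+1,j-1)$. So $\ell$ becomes the first letter of column $j$ or the last letter of column $j-1$, and it has not moved.

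Suppose $\ell = 1$. The entries below $k$ are $> 2$, so $d \leq c' \leq c$. In columns $d, \dotsc, c$, the entries below row $r+1$ are $> 2$. Those above row $r+1$ are $< 1$, except in the box $(r,c)$, whose first letter in $w(T)$ is $\ell$. Thus the letters of $F$ before $\ell$ come from row $r+1$, in order. They include all $1$'s of that row in columns $\geq d$, and they include $k$ if $k = 2$. This gives the form of $F$. Bumping puts $\ell$ directly after $1^p$. If $k = 2$, it also makes $k$ a leg entry of row $r+1$, which is read at the front of column $d$.
\end{proof}

\begin{prop}
\label{prop:commute}
Suppose $T$ has a leg entry, and set $U(0) = 0$. Then $U(f_i T) = f_i U(T)$ and $U(e_i T) = e_i U(T)$ for all $i \in I$.
\end{prop}

\begin{proof}
Both sides of~\eqref{eq:insertion} reduce to $1^p 2^{q-1}$. By Lemma~\ref{lemma:bump_word} and~(W2), the words $w(T)$ and $w(U(T))$ have the same reduced form, so an operator sends $T$ to $0$ if and only if it sends $U(T)$ to $0$. As $e$ is inverse to $f$, it suffices to treat $f$ when $fT \neq 0$. Let $x$ be the entry that $f$ selects in $w(T)$. We compute with labeled entries, using Proposition~\ref{prop:one_letter}. The leg entries of row $r$ are distinct in both $T$ and $fT$, so $\ell$ is also the leg entry that is bumped in $fT$.

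First suppose $(\ell,k) = (1,2)$ and $x$ lies in $F$. Then $x$ is the last letter of $1^p$, while $f$ selects $\ell$ in $w(U(T))$. The entries below $x$ are $> 2$, so in $fT$ it is still in row $r+1$, where it is now the first entry greater than $\ell$. Let $s$ and $t$ be the labels of $x$ and $k$ in $T$. In both $U(fT)$ and $fU(T)$, the three entries $x, k, \ell$ are replaced by a $1$ labeled $s$, a $2$ labeled $t$, and a $2$ labeled by row $r+1$. So the two tableaux are equal.

In all other cases, $f$ selects the same entry $x$ in $w(U(T))$. Changing the value of $x$ commutes with relabeling $\ell$ and $k$. So we need only show that $k$ is still the first entry of row $r+1$ greater than $\ell$ in $fT$, or that there is still none if $k = \infty$.

If rule (M) is used, then $x$ leaves a box in which it comes after another $1$, and it enters a box in which it comes after another $2$. So it is not the first such entry in either $T$ or $fT$, and nothing else changes. If rule (M) is not used, then no entry changes rows, and a comparison with $\ell$ can change only if $\ell = 1$ and either $x$ is $\ell$ or $x$ lies in row $r+1$. In that event $x$ lies in $F$, because a $1$ of row $r+1$ to the left of column $d$ has a $2$ below it and would fall under rule (M). Having excluded the first case, we get $q = 0$, so $F = 1^p \ell$ and $x$ is $\ell$. Row $r+1$ then contains no $2$, and raising $\ell$ to $2$ does not affect $k$.
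\end{proof}

\subsection{Decomposition into highest weight crystals}

\begin{thm}[{\cite[Thm.~4.6]{HS20}}]
\label{thm:main}
The connected component of a highest weight element $T \in \hvt^n(\lambda)$ is isomorphic to $B(\wt(T))$, and
\[
\hvt^n(\lambda) \iso \bigoplus_{\mu \supseteq \lambda} B(\mu)^{\oplus H_{\lambda}^{\mu}},
\]
where $H_{\lambda}^{\mu}$ counts the highest weight elements of weight $\mu$. Consequently,
\[
\hG_{\lambda}(x_1, \dotsc, x_n; \alpha, \beta) = \sum_{T} \alpha^{\arm(T)} \beta^{\leg(T)} s_{\wt(T)}(x_1, \dotsc, x_n),
\]
summed over the highest weight elements $T \in \hvt^n(\lambda)$.
\end{thm}

\begin{proof}
Let $C$ be a connected component. By Corollary~\ref{cor:crystal}, its elements all have the same type. If they have leg entries, then Lemma~\ref{lemma:injective} and Proposition~\ref{prop:commute} show that $U$ is a weight-preserving isomorphism from $C$ onto a connected component of tableaux whose shape contains $\lambda$. Each application of $U$ removes a leg entry or replaces it by one in the next row, and there are at most $n$ rows. So finitely many steps lead to a component $C'$ of tableaux without legs, of some shape $\nu \supseteq \lambda$. By Corollary~\ref{cor:crystal} and Theorem~\ref{thm:words}, we have $C \iso C' \iso B(\mu)$, where $\mu$ is the weight of the unique highest weight element.

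To see that $\mu \supseteq \nu$, we show by induction on $r$ that row $r$ of the highest weight element of $C'$ contains only the letter $r$. Its entries are at least $r$. Let $m$ be its last entry. Every entry read after $m$ either lies in a higher row, and so is at most $r-1$, or lies below $m$ in the same column, and so exceeds $m$. If $m > r$, then $m$ is not canceled by any $m-1$, and $e_{m-1}$ does not give $0$. Hence $m = r$, as claimed.

Finally, $\arm$ and $\leg$ are constant on each component, and taking characters gives the Schur expansion.
\end{proof}

A highest weight element of weight $\mu$ stays highest weight when $n$ increases, so letting $n \to \infty$ shows that $\hG_{\lambda}$ is Schur positive. Restricting to tableaux without legs gives the theorem of~\cite[Sec.~3.1]{HS20} on multiset-valued tableaux.

\begin{remark}
Since the whole type is constant on components, Theorem~\ref{thm:main} also holds when an arm entry in column $c$ has weight $\alpha_c$ and a leg entry in row $r$ has weight $\beta_r$. This recovers the Schur positivity of the refined canonical Grothendieck functions of~\cite{HJKSS}.
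\end{remark}

\begin{thebibliography}{JKPPS26}

\bibitem[BM12]{BM12}
J.~Bandlow and J.~Morse.
\newblock Combinatorial expansions in K-theoretic bases.
\newblock {\em Electron. J. Combin.}, 19(4):Paper 39, 2012.

\bibitem[BS17]{BS17}
D.~Bump and A.~Schilling.
\newblock {\em Crystal Bases: Representations and Combinatorics}.
\newblock World Scientific, 2017.

\bibitem[Buc02]{Buch02}
A.~S. Buch.
\newblock A Littlewood--Richardson rule for the K-theory of Grassmannians.
\newblock {\em Acta Math.}, 189(1):37--78, 2002.

\bibitem[FK94]{FK94}
S.~Fomin and A.~N. Kirillov.
\newblock Grothendieck polynomials and the Yang--Baxter equation.
\newblock In {\em Formal Power Series and Algebraic Combinatorics}, DIMACS, 1994.

\bibitem[HJKSS]{HJKSS}
B.-H. Hwang, J.~Jang, J.~S. Kim, M.~Song, and U-K. Song.
\newblock Refined canonical stable Grothendieck polynomials and their duals, Parts 1 and 2.
\newblock arXiv:2104.04251 and arXiv:2404.02483.

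\bibitem[HS20]{HS20}
G.~Hawkes and T.~Scrimshaw.
\newblock Crystal structures for canonical Grothendieck functions.
\newblock {\em Algebraic Combin.}, 3(3):727--755, 2020.
\newblock Numbering follows arXiv:1907.11415.

\bibitem[JKPPS26]{JKPPS26}
J.~Jang, J.~S. Kim, J.~Pan, J.~Pappe, and A.~Schilling.
\newblock Hook-valued tableau uncrowding and tableau switching.
\newblock {\em SIAM J. Discrete Math.}, 2026. arXiv:2410.18343.

\bibitem[KN94]{KN94}
M.~Kashiwara and T.~Nakashima.
\newblock Crystal graphs for representations of the $q$-analogue of classical Lie algebras.
\newblock {\em J. Algebra}, 165(2):295--345, 1994.

\bibitem[LP07]{LP07}
T.~Lam and P.~Pylyavskyy.
\newblock Combinatorial Hopf algebras and K-homology of Grassmannians.
\newblock {\em Int. Math. Res. Not. IMRN}, Art. ID rnm125, 2007.

\bibitem[LS82]{LS82}
A.~Lascoux and M.-P. Sch\"utzenberger.
\newblock Structure de Hopf de l'anneau de cohomologie et de l'anneau de Grothendieck d'une vari\'et\'e de drapeaux.
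\newblock {\em C. R. Acad. Sci. Paris S\'er. I Math.}, 295(11):629--633, 1982.

\bibitem[MPS21]{MPS21}
C.~Monical, O.~Pechenik, and T.~Scrimshaw.
\newblock Crystal structures for symmetric Grothendieck polynomials.
\newblock {\em Transform. Groups}, 26(3):1025--1075, 2021.

\bibitem[PPPS22]{PPPS22}
J.~Pan, J.~Pappe, W.~Poh, and A.~Schilling.
\newblock Uncrowding algorithm for hook-valued tableaux.
\newblock {\em Ann. Comb.}, 26(1):261--301, 2022. arXiv:2012.14975.

\bibitem[Ste03]{Stembridge03}
J.~R. Stembridge.
\newblock A local characterization of simply-laced crystals.
\newblock {\em Trans. Amer. Math. Soc.}, 355(12):4807--4823, 2003.

\bibitem[Yel17]{Yel17}
D.~Yeliussizov.
\newblock Duality and deformations of stable Grothendieck polynomials.
\newblock {\em J. Algebraic Combin.}, 45(1):295--344, 2017.

\end{thebibliography}
\end{document}
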